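# Spacetime Entanglement Entropy: The Volume Law in Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Sorkin's spacetime entanglement entropy (SSEE) for a free scalar field on causal sets sprinkled at density $\rho$ into four-dimensional Minkowski or de Sitter spacetime. Simulations have indicated that it grows with the spacetime volume. We prove that the untruncated SSEE lies between $(s-o(1))\rho$ and $O(\rho\ln\rho)$. It equals $(s+o(1))\rho$ once Pauli-Jordan eigenvalues below a stretched exponentially small threshold are counted as zero. The coefficient $s$ is determined by the light cones, is independent of the mass, and is positive whenever light rays connect the subregion to its exterior. We obtain it by identifying the limit of the spectrum beyond its "knee". For a small diamond inside a large one, the entropy per element is half the logarithm of the ratio of the radii, up to a bounded term.

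## 1 Introduction

The entanglement entropy of a quantum field is a candidate for the entropy of horizons because, with a short-distance cut-off, it scales with the area of the entangling surface [1]. Whether this scaling survives in quantum gravity depends on what supplies the cut-off. Causal set theory [2] allows the question to be posed sharply, since its discreteness is compatible with Lorentz invariance. Johnston's Green functions [3] and the Sorkin-Johnston (SJ) state [4] define a free field on a causal set, and Sorkin's spacetime entanglement entropy (SSEE) [5] assigns an entropy to each subregion.

Sorkin and Yazdi [6] found numerically that in two dimensions the SSEE is proportional to the number of elements $N$. Surya, X and Yazdi [7] found the same for nested diamonds in $\mathbb M^4$ and for de Sitter horizons, where an area law in four dimensions would give $\sqrt N$. These results are reviewed by Mathur, Surya and X [8], who also note that the SJ spectrum leaves its continuum power law at a "knee" and ends in a linear tail. The excess entropy has been attributed to modes close to the kernel of the Pauli-Jordan operator [6, 9, 10]. More recently, Jones and Yazdi have refined the truncated calculation in two dimensions [11] and conjectured a Weyl law for the continuum part of the spectrum [12]. To our knowledge the four-dimensional volume law has so far rested on numerical fits, with no formula for its coefficient or for the spectrum beyond the knee.

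In this work we obtain both formulae. We show that the rescaled Pauli-Jordan matrix converges to an operator-valued semicircular element whose covariance is the delta function on the light cone. This yields a volume lower bound for the untruncated SSEE and an upper bound that is larger by a logarithm. It also yields the exact asymptotics once extremely small eigenvalues are discarded. We do not remove the logarithm for the strictly untruncated entropy.

Volume laws are known for random free fermion Hamiltonians [13] and for random bosonic Gaussian states [14]. Our route through resolvents and concentration of quadratic forms is a standard one for matrices with dependent entries [15], and it leads to a quadratic vector equation of the type studied in [16]. The difficulty here is that a row of the link matrix has about $\sqrt N$ non-zero entries, all fixed by four coordinates. Inserting an element also destroys about $\sqrt N$ other links. Lemma 3 deals with both features.

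In Section 2 we write the SSEE as a spectral problem and state the theorem. Section 3 collects estimates on light cones. In Section 4 we construct the coefficient $s$ and examine it in examples. We find the limiting SJ spectrum in Section 5, prove the entropy bounds in Section 6, and discuss the results in Section 7.

## 2 The SSEE as a Spectral Problem

Let $\mathcal M\subset\mathbb M^5$ be either a hyperplane $\mathbb M^4$ ($k=0$) or the de Sitter hyperboloid $x\cdot x=1$ ($k=1$), with signature $(-++++)$. Put $\sigma(x,y)=-(x-y)\cdot(x-y)$. Two points are timelike related when $\sigma>0$. The open interval $I(x,y)$ between them then has volume $V(\sigma)=\frac{\pi}{24}\sigma^2(1+O(\sigma))$, which increases with $\sigma$. We write $|x-y|$ for the Euclidean distance in $\mathbb R^5$ and $|\mathcal D|$ for the spacetime volume of a region.

Fix a compact causally convex region $M\subset\mathcal M$ and a measurable causally convex $\mathcal O\subset M$ of positive volume. This covers nested diamonds and the static patch of a de Sitter slab. Constants $C,c>0$ may depend on these regions and on the mass, but not on $\rho$. Limits of random quantities are taken in probability as $\rho\to\infty$.

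Let $\mathcal C$ be a Poisson sprinkling of $M$ at density $\rho$, with $N$ elements and link matrix $L$. The retarded Green function is [3, 17]

$$K=\frac1{2\pi}\sqrt{\frac\rho6}\;L(1+\beta L)^{-1},\qquad \beta=\frac{m^2}{2\pi\sqrt{6\rho}}. \tag{2.1}$$

In de Sitter spacetime $m=0$ is the conformally coupled field. We rescale the Pauli-Jordan matrix by writing

$$i\Delta=i(K-K^T)=\frac{\rho^{3/4}}{2\pi\sqrt6}\,H ,$$

so that $H=i\rho^{-1/4}(L-L^T)$ when $m=0$. In these units the SJ Wightman function is $W=\frac12(|H|+H)$.

Let $P$ project onto the elements in $\mathcal O$, and put $H_{\mathcal O}=PHP$ and $R=P|H|P$. The SSEE is [5, 7]

$$S=\sum_\mu\mu\ln|\mu|,\qquad \tfrac12(R+H_{\mathcal O})\Psi=\mu H_{\mathcal O}\Psi,\quad H_{\mathcal O}\Psi\ne0, \tag{2.2}$$

with eigenvectors counted modulo $\ker R$. Since $-R\le H_{\mathcal O}\le R$, there is a Hermitian contraction $\Theta$, vanishing on $\ker R$, such that $H_{\mathcal O}=R^{1/2}\Theta R^{1/2}$. Its eigenvalues come in pairs $\pm\theta$, because $R$ is real and $H_{\mathcal O}$ is imaginary. Substituting $R^{1/2}\Psi$ in Eqn. (2.2) gives $\mu=\frac12(1+1/\theta)$, and so

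$$S=\frac12\sum_{\theta\neq0}\varphi(|\theta|),\qquad \varphi(\theta)=\frac{1+\theta}{2\theta}\ln\frac{1+\theta}{2\theta}-\frac{1-\theta}{2\theta}\ln\frac{1-\theta}{2\theta}. \tag{2.3}$$

Differentiation shows that both $\varphi$ and $\varphi+\ln\theta$ decrease on $(0,1]$. Hence

$$\ln(1/\theta)\le\varphi(\theta)\le\ln(1/\theta)+1-\ln2. \tag{2.4}$$

If $n_+$ denotes the number of positive eigenvalues, Sylvester's law of inertia gives

$$\#\{\theta>t\}=n_+(H_{\mathcal O}-tR),\qquad t>0. \tag{2.5}$$

We also use the double truncation of [6] at a threshold $\delta\geq0$. Put $H^{\rm t}=H\,1(|H|>\delta)$ and $\Pi=1(|PH^{\rm t}P|>\delta)$. Let $S_\delta$ be the entropy of the pair

$$H'=\Pi H^{\rm t}\Pi,\qquad R'=\Pi|H^{\rm t}|\Pi .$$

For $\delta=0$ this only restricts the problem to the image of $H_{\mathcal O}$. The restriction preserves the number of positive $\theta$ and, by Eqn. (2.5), cannot increase any of them. Thus $S\le S_0$.

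**Theorem.** *Let $X$ and $s=s(M,\mathcal O)$ be the operator and the number defined in Eqns. (4.2) and (4.6). They do not depend on $m$. The number $s$ is finite, and it is positive if a null geodesic joins an interior point of $\mathcal O$ to an interior point of $M\setminus\mathcal O$. For every fixed $m$:*

*(i) The eigenvalue counting measure of $H$, divided by $\rho$, converges weakly to the spectral measure of $X$.*

*(ii) For every $\varepsilon>0$, with probability tending to one,*

$$(s-\varepsilon)\rho\;\le\;S\;\le\;\left(\tfrac18|\mathcal O|+\varepsilon\right)\rho\ln\rho .$$

*The lower bound also holds for $S_\delta$ whenever $\delta=\delta(\rho)\to0$.*

*(iii) There is $c_*>0$ such that $S_\delta/\rho\to s$ whenever $\delta\to0$ and $\delta\geq\exp(-\rho^{c_*})$.*

## 3 Light Cones in the Continuum

Fix a compact causally convex set $\mathcal K$ containing $M$ in its interior. All points below lie in $\mathcal K$, and orthonormal frames are taken from a bounded family.

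Given $x$, any point $y$ can be written as $y-x=\xi+\frac k2\sigma(x,y)x$, with $\xi$ tangent to $\mathcal M$ at $x$. Let $\xi'$ be the corresponding vector for $x'$. With $\sigma=\sigma(x,y)$ and $\sigma'=\sigma(x,x')$ we have

$$\sigma(x',y)=\sigma'+2\,\xi\cdot\xi'+\left(1+\tfrac k2\sigma'\right)\sigma. \tag{3.1}$$

For $|\sigma|\le1$ write $\xi=(t,\operatorname{sgn}(t)\,r\omega)$, where $\omega\in\mathbb S^2$ and $r^2=t^2-\sigma-k\sigma^2/4$. Since $dV=d^4\xi/(1+k\sigma/2)$,

$$dV=\tfrac12\,r\,dt\,d\omega\,d\sigma. \tag{3.2}$$

For small $b>0$ define the shell $\Sigma_x=\{y\in\mathcal K:0<\sigma(x,y)<b\}$. On it $r\le|t|$, the quantities $|t|$ and $|y-x|$ are comparable, and $\xi=t(1,\omega)+O(\min(\sqrt b,\,b/|t|))$. If $B_a(x)$ is the Euclidean ball of radius $a$, Eqn. (3.2) gives

$$\int_{\Sigma_x\cap B_a(x)}\frac{dV(y)}{|x-y|}\le Cba,\qquad|\Sigma_x|\le Cb. \tag{3.3}$$

Let $\varsigma_x(y)=\pm1$ according as $y$ is in the past or the future of $x$.

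**Lemma 1.**

*(a) $|\Sigma_x\cap\Sigma_{x'}\cap B_a(x)|\le Cb^2a/|x-x'|$.*

*(b) If $y\in\Sigma_x$ and $w\in I(x,y)$, then $w\in\Sigma_x\cap\Sigma_y$, and $w$ is within $C\sqrt b$ of the straight segment from $x$ to $y$. Moreover $|\omega(y)-\omega(w)|\le C\sqrt b/|w-x|$.*

*Now suppose that $|\sigma(x,x')|\ge\gamma$, where $b^{1/10}\le\gamma\le1$.*

*(c) Every point of $\Sigma_{x'}$ is at distance at least $c\gamma$ from $x$. The part of $\Sigma_x\cap\Sigma_{x'}$ with $\omega$ in a set of area $\alpha$ has volume at most $Cb^2\alpha/\gamma^2$. For $y\in\Sigma_x\cap\Sigma_{x'}$,*

$$|I(x,y)\cap I(x',y)|\le Cb^{5/2}/\gamma^2 .$$

*(d) Let $\chi$ be a fixed smooth function supported in the interior of $\mathcal K$. Let $q$ be supported in $(0,b)$, with $|q|\le1$ and $\int q=0$. Then*

$$\left|\int\chi(y)^2\,\varsigma_x(y)\varsigma_{x'}(y)\,q(\sigma(x,y))\,q(\sigma(x',y))\,dV(y)\right|\le Cb^3/\gamma^4 .$$

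*Proof.* (a) On the intersection, Eqn. (3.1) gives $|\sigma'+2\xi\cdot\xi'|\le Cb$. If the intersection is non-empty, it follows that $|x-x'|\le C(|\xi'|+b)$. When $|x-x'|=O(b)$ the claim follows from Eqn. (3.3). Otherwise $|\xi'|\ge c|x-x'|$, and after a bounded boost the same holds for the spatial part of $\xi'$. At fixed $t$ and $\sigma$, the cosine of the angle between this spatial part and $\omega$ is then confined to an interval of length $Cb/(r|x-x'|)$. Integrating with Eqn. (3.2) proves (a).

(b) The first claim is the reverse triangle inequality. Assume $x\prec y$, and use null coordinates in $\mathbb M^5$ in which $e=y-x$ has components $e_+\ge e_-$ and $e_\perp=0$. Then $e_+e_-<b$. The vector $p=w-x$ satisfies $0\le p_\pm\le e_\pm$ and $|p_\perp|^2\le p_+p_-$. Hence $p=(p_+/e_+)e+O(\sqrt b)$. Projecting onto the tangent space at $x$ gives the bound on the directions.

(c) The first claim holds because $\sigma$ is Lipschitz and $b\ll\gamma$. Fix $\omega$ and $\sigma$, and put $p=2(1,\omega)\cdot\xi'$. For $|t|\ge c\gamma$, Eqn. (3.1) gives

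$$\sigma(x',y)=\sigma'+pt+O(b/\gamma),\qquad\partial_t\sigma(x',y)=p+O(b/\gamma^2). \tag{3.4}$$

If some $t$ gives a point of $\Sigma_{x'}$, then $|p|\ge c\gamma$, and all such $t$ lie in an interval of length $Cb/\gamma^2$. This proves the second claim.

For the third, let $w$ lie in both intervals. By (b), $w=x+\lambda(y-x)+O(\sqrt b)$ for some $\lambda\in[0,1]$. Therefore $\sigma(x',w)=(1-\lambda)\sigma'+O(\sqrt b)$. Since $w\in\Sigma_{x'}$, we get $|w-y|\le C\sqrt b/\gamma$. Now apply (a) to $\Sigma_y\cap\Sigma_x$, using $|x-y|\geq c\gamma$.

(d) At fixed $\omega$ and $\sigma$, enlarge the above interval of $t$ by a constant factor. By Eqn. (3.4), $\sigma(x',y)$ is monotone on it and covers $(0,b)$, so we may use it as the integration variable. Both signs are constant on the range of integration. The weight $r\chi^2/|\partial_t\sigma(x',y)|$ varies by at most $Cb/\gamma^4$. Since $\int q=0$, the $t$ integral is at most $Cb^2/\gamma^4$. Integrate over $\omega$ and $\sigma$. ∎

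## 4 The Entropy Coefficient in the Continuum

For functions on $M$ define

$$\kappa f(x)=\sqrt6\int_M\delta(\sigma(x,y))f(y)\,dV(y),\qquad \kappa_\rho f(x)=\sqrt\rho\int_{M\cap\{\sigma>0\}}e^{-\rho V(\sigma(x,y))}f(y)\,dV(y), \tag{4.1}$$

and put $D=\kappa1$. These operators are symmetric and preserve positivity. By Eqn. (3.2) they are bounded on $L^\infty$, and hence on $L^1$, uniformly in $\rho\geq1$.

Since $\sqrt\rho\int_0^\infty e^{-\rho V(\sigma)}d\sigma\to\sqrt6$, we have $\kappa_\rho f\to\kappa f$ in $L^1$ for every bounded $f$. For continuous functions on $\mathcal K$ this follows from Eqn. (3.2), and the general case follows by density.

We use Shlyakhtenko's construction [18] for the symmetric positive map $\kappa$. It provides a von Neumann algebra containing $L^\infty(M)$, with a faithful normal trace $\tau$ extending $\int_M dV$ and a trace-preserving conditional expectation $E$ onto $L^\infty(M)$. The algebra contains a bounded self-adjoint *semicircular element* $X$, with $E[X]=0$ and

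$$E[Xf_1Xf_2\cdots Xf_n]=\sum_{j=2}^n\kappa\big(E[f_1X\cdots Xf_{j-1}]\big)\,E[f_jX\cdots Xf_n]. \tag{4.2}$$

Write $P$ also for $1_{\mathcal O}$. Then $X_{\mathcal O}=PXP$ is the semicircular element obtained by restricting $\kappa$ to $\mathcal O$.

Let $G=(X-i\eta)^{-1}$ with $\eta>0$. Odd moments vanish, so $E[G]=iv_\eta$ with $v_\eta=E[\eta/(X^2+\eta^2)]$. Summing Eqn. (4.2) for large $\eta$ and continuing analytically gives

$$E[XfG]=v_\eta\,\kappa(fv_\eta),\qquad v_\eta\,(\eta+\kappa v_\eta)=1. \tag{4.3}$$

The spectral measure of $X$ is determined by $\int v_\eta\,dV$. The same construction solves the second equation with $\kappa_\rho$ in place of $\kappa$, or with $\mathcal O$ in place of $M$.

**Lemma 2.** *Let $w\geq0$ vanish outside $\mathcal D\subset M$ and satisfy $w(\eta+\tilde\kappa w)=1$ on $\mathcal D$, where $\tilde\kappa$ is $\kappa$ or $\kappa_\rho$. Then*

$$|\{w>T\}|\le CT^{-2/5},\qquad\eta\int w\,dV\le C\eta^{2/5}. \tag{4.4}$$

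*Proof.* We first show that $\langle1_{\mathcal B},\tilde\kappa1_{\mathcal B}\rangle\ge c|\mathcal B|^5$ for every measurable $\mathcal B\subset M$. It suffices to treat $\kappa_\rho$, uniformly in $\rho$. In the de Sitter case, cover $M$ by finitely many compact pieces of flat-slicing charts. In each piece $\sigma$ and $dV$ are comparable to their Minkowski counterparts, and one piece contains a fixed fraction of $\mathcal B$. We may therefore work in a bounded part of $\mathbb M^4$.

Consider displacements $t(1,u\omega)$ with $0<1-u<\frac12\rho^{-1/2}$. On these the kernel of $\kappa_\rho$ is at least $c\sqrt\rho$, and the volume element is $|t|^3u^2\,dt\,du\,d\omega$. Let $\psi(t)$ be the volume of the intersection of $\mathcal B$ with its translate by $t(1,u\omega)$. Then $\psi\le|\mathcal B|$. Cauchy-Schwarz over the lines parallel to $(1,u\omega)$ gives $\int\psi\,dt\ge c|\mathcal B|^2$. Half of this integral therefore comes from $|t|\ge c'|\mathcal B|$, so $\int|t|^3\psi\,dt\ge c|\mathcal B|^5$. Integrating over $u$ and $\omega$ proves the claim.

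The equation for $w$ gives $\langle w,\tilde\kappa w\rangle\le|M|$. Taking $\mathcal B=\{w>T\}$ yields the first bound. The second follows by integration, since $w\le1/\eta$. ∎

In particular,

$$\tau\big(1(|X|\le\eta)\big)\le2\eta\int v_\eta\,dV\le C\eta^{2/5}, \tag{4.5}$$

and likewise for $X_{\mathcal O}$ on the range of $P$. Both operators are thus injective and have integrable logarithms.

We can now repeat the construction of Section 2. Put $R_\infty=P|X|P$ and $J=\operatorname{sgn}X$, and let $|X|^{1/2}P=UR_\infty^{1/2}$ be the polar decomposition, so that $U^*U=P$. The contraction $\Theta_\infty=U^*JU$ satisfies $X_{\mathcal O}=R_\infty^{1/2}\Theta_\infty R_\infty^{1/2}$. Let $\nu$ be its spectral measure on the range of $P$. This measure has mass $|\mathcal O|$ and no atom at zero. We define

$$s=\frac12\int_{-1}^1\varphi(|\theta|)\,\nu(d\theta). \tag{4.6}$$

Operator concavity of the logarithm gives

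$$\tau(P\ln|X|)\le\tau(P\ln R_\infty)\le|\mathcal O|\ln\|X\|. \tag{4.7}$$

The Fuglede-Kadison determinant $\exp\tau(\ln|\cdot|)$ is multiplicative [19]. Together with Eqn. (2.4), this gives

$$0\le s-\tfrac12\big[\tau(P\ln R_\infty)-\tau(P\ln|X_{\mathcal O}|)\big]\le\tfrac12(1-\ln2)|\mathcal O|. \tag{4.8}$$

Hence $s$ is finite.

To prove positivity, suppose that $s=0$. Then $\Theta_\infty^2=P$, which forces $JU=U\Theta_\infty$. In the algebra of affiliated operators, where injective elements are invertible, we have $U=|X|^{1/2}PR_\infty^{-1/2}$. Thus

$$|X|^{1/2}JP=JUR_\infty^{1/2}=|X|^{1/2}PR_\infty^{-1/2}\Theta_\infty R_\infty^{1/2}.$$

Cancelling $|X|^{1/2}$ shows that $(1-P)JP=0$. It follows that $\tau(JX')=0$, where $X'=PX(1-P)+(1-P)XP$.

On the other hand, $J=\frac2\pi\int_0^\infty X(X^2+\eta^2)^{-1}d\eta$, and the integrand is the Hermitian part of $G$. Eqn. (4.3) then gives

$$\tau(JX')=\frac4\pi\int_0^\infty d\eta\int_{\mathcal O}v_\eta\;\kappa\big(1_{M\setminus\mathcal O}\,v_\eta\big)\,dV. \tag{4.9}$$

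Since $v_\eta>0$, this is positive whenever $\int_{\mathcal O}\kappa1_{M\setminus\mathcal O}\,dV>0$. The geodesic condition of the Theorem implies this inequality, so $s>0$.

Before turning to examples we need a pointwise bound on $v=v_\eta$. Cauchy-Schwarz and Eqn. (4.3) give

$$D^2\le(\kappa v)\,\kappa(1/v)=(\kappa v)(\eta D+\kappa^2v).$$

Letting $b\to0$ in Lemma 1(a) shows that $\kappa^2$ is dominated by the kernel $C/|x-y|$, which is square integrable in $y$. Hence $\kappa^2v\le C\|v\|_2$, and Eqn. (4.4) gives $\|v\|_2\le C\|v\|_\infty^{4/5}$. Since $v\le1/\kappa v$, we obtain

$$v_\eta\le C\big(\eta+\|v_\eta\|_\infty^{4/5}\big)/D^2. \tag{4.10}$$

**(i) Nested diamonds.** Let $M\subset\mathbb M^4$ be the diamond of unit radius and $\mathcal O_\ell$ the concentric diamond of radius $\ell$. Near the centre $D\geq c$. Since $\|v_\eta\|_\infty\le1/\eta$, Eqn. (4.10) gives $E[1(|X|\le\eta)]\le C\eta^{1/5}$ there. Thus $E[\ln|X|]$ is bounded below near the centre, and Eqn. (4.7) gives $\tau(P\ln R_\infty)=O(|\mathcal O_\ell|)$.

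A dilation by $\ell$ multiplies $\kappa$ by $\ell^2$. Therefore $\tau(P\ln|X_{\mathcal O_\ell}|)=|\mathcal O_\ell|(\ln\ell+\text{const})$. By Eqn. (4.8), the entropy per element is

$$\frac{s(M,\mathcal O_\ell)}{|\mathcal O_\ell|}=\frac12\ln\frac1\ell+O(1),\qquad\ell\to0. \tag{4.11}$$

In particular $s(M,\mathcal O_\ell)\to0$. The causal complements $\mathcal O_\ell'$ increase to the set $\mathcal O_0'$ of points spacelike to the centre, for which $s>0$. The analogue of Eqn. (2.5) shows that $\nu((t,1])$ changes by at most the volume added to the region. Hence $\liminf s(M,\mathcal O'_\ell)\ge s(M,\mathcal O_0')>0$. For small $\ell$ the two complementary regions therefore have different coefficients.

**(ii) The de Sitter slab.** Here $D\ge c$ everywhere. For $\eta\le1$, Eqn. (4.10) gives $\|v_\eta\|_\infty\le C$, and Eqn. (4.3) then gives $v_\eta\ge c$. The upper bound implies $\tau(1(|X|\le\eta))\le C\eta$. Consequently the part of the spectrum with $|X|>T\eta$ contributes at most $C/T$ to $\int v_\eta\,dV$. Choosing $T$ large and using the lower bound, we find

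$$c\eta\le\tau\big(1(|X|\le\eta)\big)\le C\eta,\qquad0<\eta\le1. \tag{4.12}$$

Up to constants, this is the linear tail seen numerically in [8].

## 5 The SJ Spectrum in the Causal Set

We take $m=0$ until the last part of Section 6. Extend the sprinkling to a Poisson process $\Xi$ on $\mathcal K$. By causal convexity, this changes no link of $\mathcal C$.

We repeatedly use the Mecke formula [20]. It says that the expectation of a sum over $n$-tuples of distinct points of $\Xi$ equals $\rho^n$ times the integral over $n$-tuples of the expectation with those points added to $\Xi$.

Let $\zeta_x(y)=1$ if $x$ and $y$ are timelike related and $I(x,y)\cap\Xi=\emptyset$, and let $\zeta_x(y)=0$ otherwise. Put

$$h_x(y)=\rho^{-1/4}\varsigma_x(y)\zeta_x(y),\qquad y\in\mathcal C.$$

Inserting a point $x\in M$ adds the row $\pm ih_x$ to $H$. It also breaks links, changing the old block to $H-Q_x$, where $(Q_x)_{yz}=H_{yz}1(x\in I(y,z))$.

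**Lemma 3.** *There is $c>0$ such that, uniformly in $x\in M$ and in deterministic $f$ with $|f|\le1$,*

$$\mathbb E\Big|\sum_yh_x(y)^2f(y)-\kappa_\rho f(x)\Big|^2\le C\rho^{-c},\qquad\mathbb E\|Q_x\|^2\le C\rho^{-c}. \tag{5.1}$$

*Moreover, with the supremum taken over all matrices indexed by $\mathcal C$,*

$$\mathbb E\sup_{\|A\|\le1}\int_M\Big|\sum_{y\ne z}h_x(y)A_{yz}h_x(z)\Big|\,dV(x)\le C\rho^{-c}. \tag{5.2}$$

*Proof.* Take $b=\rho^{-1/2+\epsilon}$, with $\epsilon>0$ small. A pair with $\sigma\ge b$ is linked with probability at most $\exp(-c\rho^{2\epsilon})$. All the quantities above are polynomially bounded in $\rho$ and the number of points, so such links may be ignored.

Let $n(x,x')$ be the number of points of $\Xi$ in $\Sigma_x\cap\Sigma_{x'}$. It is a Poisson variable, and Lemma 1(a) gives, for each fixed $p$,

$$\big(\mathbb E\,n(x,x')^p\big)^{1/p}\le C_p\,\rho^{2\epsilon}/|x-x'|. \tag{5.3}$$

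**(i) The diagonal sum.** Its mean is $\kappa_\rho f(x)$. The terms $y=z$ contribute $O(\rho^{-1/2})$ to its variance. Pairs in which one point lies in the other's interval contribute $O(\rho b^3)$. For the remaining pairs the covariance of the two indicators is at most $\rho|I(x,y)\cap I(x,z)|$.

Split this intersection into its parts inside and outside $B_a(x)$. For the inner part use Lemma 1(a) and Eqn. (3.3). For the outer part use Lemma 1(b), by which a given $w\notin B_a(x)$ lies in $I(x,z)$ only for $z$ in a set of volume $Cb\cdot b/a^2$. This gives

$$\rho^2\int_{\Sigma_x}\int_{\Sigma_x}|I(x,y)\cap I(x,z)|\,dV(y)\,dV(z)\le C\rho^2b^4\,(a+b/a^2).$$

With $a=b^{1/3}$ the right side is $C\rho^{4\epsilon}b^{1/3}$, as required.

**(ii) The broken links.** By Lemma 1(b), row $y$ of $Q_x$ vanishes unless $y\in\Sigma_x$, and it has at most $n(x,y)$ non-zero entries. Take $a=\rho^{-1/8}$. By Eqns. (3.3) and (5.3), the entries with an index in $B_a(x)$ have expected squared Hilbert-Schmidt norm at most $C\rho^{3\epsilon}a$.

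The rest of $Q_x$ has norm at most $\rho^{-1/4}\max n(x,y)$, the maximum being over $y\in\mathcal C\setminus B_a(x)$. Bound the sixteenth power of this maximum by the sum of sixteenth powers and use Eqn. (5.3). The resulting bound on the $L^{16}$ norm is $C\rho^{-1/4+1/16+1/8+2\epsilon}$. This completes the proof of Eqn. (5.1).

**(iii) The off-diagonal sum.** Choose a smooth $0\le\chi\le1$ that equals one on $M$ and is supported in the interior of $\mathcal K$. Put

$$\bar p=\frac1b\int_0^be^{-\rho V(\sigma)}d\sigma\le C\rho^{-\epsilon},\qquad u_x(y)=\chi(y)\varsigma_x(y)\big(\zeta_x(y)-\bar p\big)1_{\Sigma_x}(y).$$

Then $|u_x|\le1$. The mean of $\zeta_x(y)-\bar p$ is $q(\sigma)=e^{-\rho V(\sigma)}-\bar p$, which integrates to zero over $(0,b)$.

On $\mathcal C$ we have $\mathbb E\|h_x\|^2\le C$ and $\mathbb E\|h_x-\rho^{-1/4}u_x\|^2\le C\rho^{1/2}b\,\bar p^2\le C\rho^{-\epsilon}$. The off-diagonal part of $A$ has norm at most two. Replacing $h_x$ by $\rho^{-1/4}u_x$ in Eqn. (5.2) therefore costs $O(\rho^{-\epsilon/2})$.

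Consider the map that sends a matrix $A$ indexed by $\Xi$ to the function $x\mapsto\sum_{y\ne z}u_x(y)A_{yz}u_x(z)$ in $L^2(M)$. Composing it with its Hilbert-Schmidt adjoint gives the positive operator with kernel

$$\Gamma(x,x')=\sum_{y\ne z\in\Xi}u_x(y)u_{x'}(y)\,u_x(z)u_{x'}(z).$$

The matrices in Eqn. (5.2) have Hilbert-Schmidt norm at most $\sqrt N$. The supremum is thus at most $C\sqrt{N/\rho}\,(\operatorname{tr}\Gamma^3)^{1/6}$. By Hölder's inequality it suffices to prove

$$\mathbb E\operatorname{tr}\Gamma^3=\int_{M^3}\mathbb E\big[\Gamma(x_1,x_2)\Gamma(x_2,x_3)\Gamma(x_3,x_1)\big]\le C\rho^{-c}. \tag{5.4}$$

Put $\gamma=\rho^{-100\epsilon}$. Call a triple *good* if $|\sigma(x_i,x_j)|\ge\gamma$ for all $i\neq j$ and

$$\rho\,|\Sigma_{x_1}\cap\Sigma_{x_2}\cap\Sigma_{x_3}|\le\rho^{-1/4}.$$

The integral of the left side over $M^3$ is $O(\rho b^3)$. By Markov's inequality and Eqn. (3.2), the bad triples have measure $O(\gamma)$.

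Since $|\Gamma|\le n^2$, Eqn. (5.3) bounds the integrand of Eqn. (5.4) by $C\rho^{12\epsilon}\prod_{i<j}|x_i-x_j|^{-2}$. This product lies in $L^{5/4}(M^3)$ by Young's inequality, because $|x|^{-5/2}\in L^{3/2}_{\rm loc}(\mathbb R^4)$. The bad triples therefore contribute at most $C\rho^{12\epsilon}\gamma^{1/5}=C\rho^{-8\epsilon}$.

Now fix a good triple. We write $\lesssim$ for an inequality up to a factor $C(\rho^\epsilon/\gamma)^{C'}$, where $C'$ is an absolute constant. The product of the three $\Gamma$'s is a sum over six points $y_1,\dots,y_6$, two in each pairwise intersection of the shells. A term with a repeated point requires a point of $\Xi$ in the triple intersection. By Cauchy-Schwarz and Eqn. (5.3), such terms contribute $\lesssim\rho^{-1/8}$.

Apply the Mecke formula to the other terms. Each $y_j$ is integrated against $\rho\,dV$ on an intersection of two shells, a measure of total mass $\lesssim1$. Each $y_j$ carries two factors $u$, which depend on the intervals joining it to the two corresponding points $x_i$. By Lemma 1(c), every $y_j$ is at distance at least $c\gamma$ from every $x_i$. By Lemma 1(b,c), the tuples in which one $y_j$ lies in an interval of another have measure $\lesssim b$. Up to this error, all twelve factors can be evaluated on $\Xi$ alone.

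Suppose that three random variables are bounded by one and depend on $\Xi$ in three given sets. Their joint expectation factorises up to $C\rho$ times the total volume of the pairwise intersections of these sets. Indeed, resampling the intersections independently changes nothing unless a point falls in one of them.

Apply this to $u_{x_1}(y_1)$, $u_{x_2}(y_1)$ and the product of the other ten factors. The last depends on a union $\mathcal U$ of ten intervals, with $\rho|\mathcal U|\lesssim1$. Lemma 1(c) gives $\rho|I(x_1,y_1)\cap I(x_2,y_1)|\lesssim\sqrt b$. Splitting at $B_a(x_i)$ as in (i) and using Lemma 1(a,b,c), we also have

$$\rho\int_{\Sigma_{x_1}\cap\Sigma_{x_2}}\rho\,|I(x_i,y_1)\cap\mathcal U|\,dV(y_1)\lesssim a+b/a^2,\qquad i=1,2.$$

We again take $a=b^{1/3}$. After factorisation, the $y_1$ integral is $\rho$ times the integral in Lemma 1(d), and so is $\lesssim b$.

The integrand of Eqn. (5.4) is therefore $\lesssim\rho^{-1/8}$ on good triples. Taking $\epsilon$ small enough proves Eqn. (5.4). ∎

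We next derive an equation for the resolvent. Let $\mathcal D$ be $M$ or $\mathcal O$, and let $H_{\mathcal D}$ be the corresponding block of $H$. Consider $\mathcal G=(H_{\mathcal D}-Z)^{-1}$, where $Z(x)$ is an $n\times n$ matrix acting on an auxiliary index. We need two choices:

- $n=1$ and $Z=i\eta$ with $0<\eta\le1$. We put $g=1/\eta$.
- $Z$ has constant diagonal entries $z_j$ with $|\operatorname{Im}z_j|\ge\eta_0>2$, superdiagonal entries $f_j(x)$ with $|f_j|\le1$, and no other entries. We put $g=1/(\eta_0-1)$.

The second choice is a version of the linearisation used in [21]. In both cases $\|\mathcal G\|\le g$, whatever Hermitian matrix stands in place of $H_{\mathcal D}$. We claim that

$$1+\Big(Z(x)+\sum_{y\in\mathcal C\cap\mathcal D}|H_{xy}|^2\mathcal G_{yy}\Big)\mathcal G_{xx}=e_x,\qquad\mathbb E\sum_{x\in\mathcal C\cap\mathcal D}\|e_x\|\le C\rho^{1-c}(1+g)^3. \tag{5.5}$$

By the Mecke formula we may regard $x$ as a point inserted into the sprinkling. Let $\mathcal G^0$ be the resolvent before insertion, which does not depend on $x$. Let $\mathcal G^1$ be the resolvent of the old block after the links have been broken. The Schur complement formula gives

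$$\mathcal G_{xx}=-\big(Z(x)+h_x^T\mathcal G^1h_x\big)^{-1}.$$

Since $\|\mathcal G^1-\mathcal G^0\|\le g^2\|Q_x\|$, Eqn. (5.1) allows us to interchange $\mathcal G^1$ and $\mathcal G^0$. Eqn. (5.2), applied to each of the $n^2$ blocks of $\mathcal G^0$, removes the off-diagonal terms. Finally, $\mathcal G^1$ differs from the old block of $\mathcal G$ by a matrix of rank at most $n$ and norm at most $2g$. Replacing $\mathcal G^1_{yy}$ by $\mathcal G_{yy}$ in the diagonal sum thus costs $O(g\rho^{-1/2})$. This proves Eqn. (5.5), from which we draw two consequences.

**(i) Joint convergence.** Take $\mathcal D=M$ and the second choice of $Z$, with $\eta_0$ large. Expanding in $Z^{-1}$ and using Eqn. (4.2) shows that $\mathfrak m=E[(X-Z)^{-1}]$ satisfies $\mathfrak m=-(Z+\kappa\mathfrak m)^{-1}$. Multiplying Eqn. (5.5) on the left by $\mathfrak m(x)$ gives

$$\mathcal G_{xx}-\mathfrak m(x)=\mathfrak m(x)\Big(\sum_y|H_{xy}|^2\mathcal G_{yy}-\kappa\mathfrak m(x)\Big)\mathcal G_{xx}-\mathfrak m(x)e_x .$$

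Take norms and sum over $x$. Apply Eqn. (5.1) to the entries of $\mathfrak m$ and to $f=1$, and recall that $\kappa_\rho f\to\kappa f$ in $L^1$. We find

$$\mathbb E\sum_x\|\mathcal G_{xx}-\mathfrak m(x)\|\le g^2\|D\|_\infty\,\mathbb E\sum_x\|\mathcal G_{xx}-\mathfrak m(x)\|+o(\rho).$$

For large $\eta_0$ the left side is therefore $o(\rho)$.

The $(1,n)$ block of $\mathcal G$ is $(H-z_1)^{-1}f_1(H-z_2)^{-1}\cdots(H-z_n)^{-1}$. The functions $(\lambda-z)^{-1}$ with $|\operatorname{Im}z|\ge\eta_0$ span a dense subspace of $C_0(\mathbb R)$, since a finite measure annihilating them has vanishing Stieltjes transform. Hence, for all $F_j\in C_0(\mathbb R)$ and all bounded measurable $f_j$,

$$\rho^{-1}\operatorname{tr}\big[f_1F_1(H)\cdots f_nF_n(H)\big]\longrightarrow\tau\big[f_1F_1(X)\cdots f_nF_n(X)\big]. \tag{5.6}$$

This proves part (i) of the Theorem for $m=0$. In particular, only $o(\rho)$ eigenvalues of $H$ exceed $\|X\|+1$ in magnitude.

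**(ii) Small eigenvalues.** Take $\mathcal D=\mathcal O$ and $Z=i\eta$. Since $H_{\mathcal O}$ is antisymmetric, $\mathcal G_{xx}=iv_x$ with $v_x>0$. Let $w$ solve $w(\eta+\kappa_\rho w)=1$ on $\mathcal O$, and write $w_x=w(x)$. Eqns. (5.5) and (5.1) give

$$\eta(v_x-w_x)+\sum_y|H_{xy}|^2(v_xv_y-w_xw_y)=e'_x,\qquad\mathbb E\sum_x|e'_x|\le C\rho^{1-c}\eta^{-3}.$$

Multiply by $\operatorname{sgn}(v_x-w_x)$ and sum over $x$. After symmetrisation, the double sum is non-negative, because

$$(v_xv_y-w_xw_y)\big(\operatorname{sgn}(v_x-w_x)+\operatorname{sgn}(v_y-w_y)\big)\ge0 .$$

Thus $\eta\sum|v_x-w_x|\le\sum|e'_x|$. The number of eigenvalues of $H_{\mathcal O}$ in $[-\eta,\eta]$ is at most $2\eta\sum v_x$. Lemma 2 now gives, with $c_0=\min(c/4,1/20)$,

$$\mathbb E\,\#\{|\lambda(H_{\mathcal O})|\le\eta\}\le C\rho\,\eta^{2/5},\qquad\eta\ge\rho^{-c_0}. \tag{5.7}$$

For large eigenvalues, the bound $\mathbb E\operatorname{tr}H^2\le C\rho$ gives

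$$\mathbb E\,\#\{|\lambda(H)|>T\}\le C\rho/T^2. \tag{5.8}$$

## 6 The Volume Law in the Causal Set

Let $(H',R')$ be either the untruncated pair or the doubly truncated pair with $\delta\to0$. Let $\theta$ run over the eigenvalues of the associated contraction $\Theta'$, extended by zero to all elements in $\mathcal O$.

Fix $0<t<1$. By Eqn. (5.7), $\Pi$ removes $o(\rho)$ dimensions. Hence $H'-tR'$ differs from $P(H-t|H|)P$ by a matrix of norm at most $2\delta$ and a matrix of rank $o(\rho)$. Cutting off the function $\lambda-t|\lambda|$ outside $[-\|X\|-1,\|X\|+1]$ is another change of rank $o(\rho)$. Eqn. (5.6) then gives convergence of all moments of the cut-off matrix. The eigenvalue counting measure of $H'-tR'$, divided by $\rho$, therefore converges to the spectral measure of

$$X_{\mathcal O}-tR_\infty=R_\infty^{1/2}(\Theta_\infty-t)R_\infty^{1/2}.$$

Sylvester's law also holds for dimensions measured by $\tau$, by the same rank-nullity argument as for matrices. Since $R_\infty$ is injective, the operator above has positive dimension $\nu((t,1])$ and nullity $\nu(\{t\})$. By Eqn. (2.5), $\rho^{-1}\#\{\theta>t\}\to\nu((t,1])$ whenever $t$ is not an atom of $\nu$. The negative eigenvalues are treated in the same way. Thus the counting measure of the $\theta$, divided by $\rho$, converges weakly to $\nu$.

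Because $\nu(\{0\})=0$, only $o(\rho)$ of the $\theta$ vanish. For every $t>0$ we obtain

$$\frac1{2\rho}\sum_{\theta\ne0}\varphi\big(\max(|\theta|,t)\big)\longrightarrow\frac12\int\varphi\big(\max(|\theta|,t)\big)\,\nu(d\theta). \tag{6.1}$$

The left side is at most the entropy divided by $\rho$, and the right side increases to $s$ as $t\to0$. This proves both lower bounds in part (ii) of the Theorem.

For the upper bounds we work on the range of $\Pi$, where $H'$ and $R'$ are invertible. We use Horn's inequality: the product of the $j$ largest singular values is submultiplicative. Write $\lambda_i(|H|)$ for the singular values of $H$ in decreasing order. Since $R'\le\Pi|H|\Pi$, we have $\lambda_i(R')\le\lambda_i(|H|)$.

**(i) The exact coefficient.** Let $\mathcal N(t)=\#\{0<|\theta|\le t\}$, and put $R_t=\min(R',t^{-1/2})$. The matrix $R_t^{1/2}\Theta'R_t^{1/2}$ has at least $\mathcal N(t)$ singular values not exceeding $\sqrt t$. It differs from $H'$ by a matrix of rank at most $2\,\#\{\lambda(R')>t^{-1/2}\}$.

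If $\sqrt t\le\delta$, then $H'$ has no singular values this small. Otherwise it has at most $\#\{|\lambda(H_{\mathcal O})|\le2\sqrt t\}$ of them. Eqns. (5.7) and (5.8) therefore give

$$\mathbb E\,\mathcal N(t)\le C\rho\,t^{1/5},\qquad t\ge t_0=\rho^{-2c_0}. \tag{6.2}$$

By Eqn. (2.4), the difference between $S_\delta$ and $\rho$ times the left side of Eqn. (6.1) is at most

$$\mathcal N(t)+\int_{t_0}^t\mathcal N(t')\frac{dt'}{t'}+\sum_{0<|\theta|\le t_0}\ln\frac1{|\theta|}.$$

The first two terms have expectation at most $C\rho t^{1/5}$. For the last, put $j=\mathcal N(t_0)$ and apply Horn's inequality to $\Theta'^{-1}=R'^{1/2}H'^{-1}R'^{1/2}$. This gives

$$\sum_{0<|\theta|\le t_0}\ln\frac1{|\theta|}\le j\ln\frac1\delta+\sum_{i\le j}\ln\lambda_i(|H|)\le j\ln\frac N\delta. \tag{6.3}$$

By Eqn. (6.2), $j=O(\rho^{1-2c_0/5})$ in probability. The right side is thus $o(\rho)$ when $\ln(1/\delta)\le\rho^{c_*}$, with $c_*=c_0/5$. Letting first $\rho\to\infty$ and then $t\to0$ proves part (iii).

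**(ii) The untruncated upper bound.** Take $\delta=0$, and let $r$ be the rank of $H_{\mathcal O}$. By Eqn. (2.4),

$$S\le S_0\le\tfrac12\big(\ln\det R'-\ln|\det H'|+r\big). \tag{6.4}$$

We have $\ln\det R'\le\operatorname{tr}|H|\le(N\operatorname{tr}H^2)^{1/2}=O(\rho)$ in probability. For the other determinant we use an integrality argument, as in [22]. Up to sign, the product of the non-zero eigenvalues of $P(L-L^T)P$ is a non-zero coefficient of an integer polynomial. Hence $|\det H'|\ge\rho^{-r/4}$. Since $r\le(|\mathcal O|+o(1))\rho$, this proves the upper bound in part (ii).

**(iii) The massive field.** Write $H_m$ for the massive matrix and $H$ for the massless one. Eqn. (2.1) gives

$$H_m=B^THB,\qquad B=(1+\beta L)^{-1}.$$

This also explains Johnston's observation that the rank is independent of the mass [23]. By causal convexity, the same identity holds for the blocks on $\mathcal O$, with $L$ replaced by $PLP$.

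The expected squared Hilbert-Schmidt norm of $\beta L$ is $O(\rho^{1/2})$. So $\beta L$ is the sum of a matrix of norm at most $\rho^{-1/8}$ and one of expected rank $O(\rho^{3/4})$. By the resolvent identity, $B-1$ has a decomposition of the same kind. By Eqn. (5.8), $H$ is the sum of a matrix of norm at most $\rho^{1/16}$ and one of expected rank $O(\rho^{7/8})$.

Consequently $H_m-H$ is the sum of a matrix of norm $O(\rho^{-1/16})$ and one of expected rank $O(\rho^{7/8})$. Such a perturbation preserves Eqn. (5.6), as one sees first for resolvents. Since $c_0\le1/20$, it also preserves Eqn. (5.7), and Eqn. (5.8) for $T\le\rho^{c_0}$. This range of $T$ is all that was used in Eqn. (6.2).

It remains to check the products of singular values in Eqns. (6.3) and (6.4). Let $\Lambda$ be the trace norm of $\beta L$, which is $O(\rho^{3/4})$ in probability. The product of those singular values of $B^{-1}$ that exceed one is at most $e^\Lambda$. Since $\det B=1$, the same holds for $B$, and both statements hold for the blocks on $\mathcal O$. By Horn's inequality, the bounds used in Eqns. (6.3) and (6.4) change by only $O(\Lambda)=o(\rho)$. This completes the proof of the Theorem. ∎

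## 7 Discussion

The volume growth found numerically in [7, 8] persists at arbitrarily high density, for every fixed mass, in both flat and de Sitter spacetime. Its origin is visible in Eqns. (4.3) and (4.9). At the scale $\rho^{3/4}$ the Pauli-Jordan matrix behaves like a random matrix supported on the light cone, and links crossing the boundary of $\mathcal O$ make the restricted state mixed. Eqn. (4.11) shows that the entropy per element is not a local constant, since it depends on the size of the ambient region.

The Theorem also limits what truncation can achieve. Removing the modes closest to the kernel leaves the lower bound $s\rho$ intact, however slowly the threshold $\delta$ tends to zero. When $s>0$, a double truncation with a common threshold can give an area law only if that threshold is at least of order $\rho^{3/4}$ in the spectrum of $i\Delta$. Heuristically, the continuum law $\lambda_n\propto n^{-1/3}$ of [12] reaches this scale at $n\sim N^{3/4}$, which is the number truncation used in [7]. We have not proved that a truncation there gives an area law.

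One gap remains for the strictly untruncated entropy, where our upper bound exceeds the lower bound by a factor of order $\ln\rho$. Suppose that, with probability tending to one, neither $H$ nor $H_{\mathcal O}$ has a non-zero eigenvalue of magnitude at most $\exp(-\rho^{c_*})$. Then $S_\delta=S_0\geq S$ at that threshold, and the Theorem gives $S/\rho\to s$. We expect this to be the case, but it requires an estimate on the smallest non-zero singular value that we have not obtained.
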